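\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\bM}{\mathbb M}
\newcommand{\ol}{\overline}
\newcommand{\sub}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Conventions}

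\begin{document}

\title[Oligomorphic monoids and reconstruction]{Oligomorphic monoids, the topology of their units, and reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We address two problems on the endomorphism monoids and polymorphism clones of $\aleph_0$-categorical structures.

1. Let $M$ be any countable $\aleph_0$-categorical structure, let $G=\Aut(M)$, and let $R$ be the largest compact normal subgroup of $G$. The topological group $G/R$ is determined by the abstract monoid of elementary self-embeddings of $M$, by its abstract endomorphism monoid, and by its abstract polymorphism clone. So each of these determines $M$ up to bi-interpretability when $R$ is trivial, for instance when $G$ is primitive. This removes the hypothesis of $\mathfrak G$-finiteness from a theorem of Lascar. A known example shows that one has to divide by $R$.

2. Feller and Pinsker asked whether primitive positive and existential positive bi-interpretability are smooth on the $\aleph_0$-categorical structures without algebraicity. We show that both are smooth for finite signatures, and that neither is smooth in general.
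\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\it Background.}
Let $M$ be a countably infinite $\aleph_0$-categorical structure. The group $G=\Aut(M)$ is oligomorphic, and with the topology of pointwise convergence it determines $M$ up to bi-interpretability~\cite{AZ}. Three larger objects contain $G$: its closure $\ol G$ in $M^M$, which is the monoid of elementary self-embeddings; the endomorphism monoid $\End(M)$; and the clone $\Pol(M)$ of homomorphisms $M^k\to M$. The topological clone $\Pol(M)$ is a complete invariant for primitive positive (pp) bi-interpretability. For a finite signature it therefore determines the complexity of the constraint satisfaction problem of $M$~\cite{BP}. In the absence of constant endomorphisms, the topological monoid $\End(M)$ is a complete invariant for existential positive (ep) bi-interpretability~\cite{BJ}.

The \emph{reconstruction problem} asks how much of this information survives when the topology is forgotten. For monoids it goes back to Lascar~\cite{L82,L89}, and for clones to Bodirsky, Pinsker and Pongr\'acz~\cite{BPP}. It is the guiding question of the recent survey of Marimon and Pinsker~\cite[Question~1.2]{MP}. Lascar recovered the topological group $G$ from the abstract monoid $\ol G$ for $\mathfrak G$-finite structures. Some hypothesis is needed: building on~\cite{EH}, Bodirsky, Evans, Kompatscher and Pinsker~\cite{BEKP} found two structures that are not bi-interpretable, although their monoids and clones are isomorphic. The other general positive results known to us concern structures without algebraicity, by work of Pinsker and Schindler~\cite{PS}, and structures for which the abstract group $G$ is already known to determine its topology~\cite{PP,MP}.

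\medskip
\noindent{\it Results.}
Our \emph{first theorem} applies to all $\aleph_0$-categorical structures. An \emph{oligomorphic monoid} is a closed submonoid of $\omega^\omega$ whose group of units is oligomorphic. The monoids $\ol G$ and $\End(M)$ are examples. An oligomorphic group $G$ has a largest compact normal subgroup $R(G)$, whose orbits are finite (Fact~\ref{fa:radical}).

\begin{theorem}\label{th:main}
Let $\cM,\cM'$ be oligomorphic monoids with groups of units $G,G'$. Let $\varphi\colon\cM\to\cM'$ be an abstract isomorphism.
\begin{enumerate}[(a)]
\item $\varphi$ maps $R(G)$ onto $R(G')$, and the induced map $G/R(G)\to G'/R(G')$ is a homeomorphism.
\item If $R(G)$ is trivial, or if $G$ is the automorphism group of a $\mathfrak G$-finite structure, then $\varphi$ restricts to a homeomorphism $G\to G'$.
\item If $R(G)$ is trivial, then every abstract isomorphism from $\ol G$ onto a closed submonoid of $\omega^\omega$ is a homeomorphism.
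\end{enumerate}
\end{theorem}

The structure $M$ is a finite cover of the structure $M/R(G)$ induced on the orbits of $R(G)$. By (a), this quotient is always determined up to bi-interpretability by each of the abstract objects $\ol G$, $\End(M)$ and $\Pol(M)$. It is also determined by the category of models of the theory of $M$ (Corollary~\ref{cor:reconstruct}). So finite covers, which are the source of the example in~\cite{BEKP}, are the only obstruction. In particular, every primitive $\aleph_0$-categorical structure can be reconstructed. For primitive model-complete cores we also recover the topology of the whole polymorphism clone (Corollary~\ref{cor:clones}).

Our \emph{second theorem} concerns the complexity of topological isomorphism. An equivalence relation on a standard Borel space is \emph{smooth} if it is Borel reducible to equality of reals. Nies and Paolini~\cite[Theorem~1.2]{NP} proved that first-order bi-interpretability is smooth on the $\aleph_0$-categorical structures without algebraicity. Feller and Pinsker~\cite{FP} proved the same for ep-bi-interpretability of model-complete cores, and for pp-bi-interpretability of transitive model-complete cores. They asked whether the absence of algebraicity is enough~\cite[Section~1.5]{FP}.

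\begin{theorem}\label{th:smooth}
Consider the $\aleph_0$-categorical structures without algebraicity.
\begin{enumerate}[(a)]
\item On those with a finite relational signature, ep- and pp-bi-interpretability are smooth.
\item On the whole class, neither relation is smooth. For pp-bi-interpretability this holds even on the model-complete cores.
\end{enumerate}
\end{theorem}

\medskip
\noindent{\it Discussion.}
The starting point is the proof in~\cite[Theorem~2.7]{NP} that $\Inn(G)$ is closed in $\Aut(G)$. There, knowing how an element acts by conjugation leaves only finitely many choices for each finite part of the element, and K\"onig's Lemma produces a limit in $G$. So the conjugation action controls the topology of $G$ up to a compact error. Proposition~\ref{pr:criterion} adapts this idea to the comparison of two Polish topologies on $G$. It frees us from having to define any open subgroup in the monoid. We only need to recognise the conjugates, under an open subgroup, of some automorphisms that fix an elementary submodel.

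For that we use chains of embeddings in which neighbours agree on a submodel. Such chains come from Lascar's work. The new point is that two submodels, chosen once and for all, serve for all the automorphisms in question (Lemma~\ref{le:pair}). This makes the relevant sets analytic in every Polish topology on the monoid. Pairs of sets whose stabilisers generate the strong automorphisms were studied by Hanson~\cite{H}; see also~\cite{CH}. The use of analytic sets to compare Polish topologies is classical.

We do not determine which structures with nontrivial $R(G)$ can be reconstructed. Nor do we obtain Theorem~\ref{th:main}(a) for isomorphisms between the groups alone, because our chains pass through embeddings that are not onto. That problem is open even without algebraicity~\cite{Ru,MP}.

\medskip
\noindent{\it Structure of the paper.}
Section~\ref{s:radical} proves the criterion for continuity modulo $R(G)$. Section~\ref{s:models} constructs the two submodels. Section~\ref{s:general} gives a general result on Polish monoids and derives Theorem~\ref{th:main}. Section~\ref{s:smooth} proves Theorem~\ref{th:smooth}. Its examples also show that Theorem~\ref{th:main}(c) fails for $\End(M)$ in place of $\ol G$.

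\begin{convention}
$M$ is a countably infinite $\aleph_0$-categorical structure in a countable signature, and $G=\Aut(M)$. Oligomorphic groups are closed. We write $G_{\bar a}$ for the stabiliser of a finite tuple $\bar a$. Algebraic closure is taken in $M$, so $\acl(\bar a)$ is finite. Submodels are elementary. We fix an enumeration of $M$ and let $\bar c_n$ list its first $n$ elements. We also fix a dense subset $\{h_m: m\in\omega\}$ of $G$. A Polish monoid has a jointly continuous multiplication. Standard facts from descriptive set theory can be found in~\cite{K}.
\end{convention}

\section{$G/R(G)$ for oligomorphic $G$}\label{s:radical}

This section shows that a weak finiteness condition on a Polish group topology on $G$ forces it to refine the usual one modulo $R(G)$. We begin by describing this subgroup. Let
\[R=R(G)=\{g\in G : ga\in\acl(a)\text{ for all }a\in M\}.\]

\begin{fact}\label{fa:radical}
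\begin{enumerate}[(i)]
\item $R$ is the largest compact normal subgroup of $G$.
\item $R$ is trivial if $G$ is primitive, or if $M$ has no algebraicity.
\item $G/R$ is topologically isomorphic to $\Aut(M/R)$, where the set $M/R$ of $R$-orbits carries all $G$-invariant relations.
\end{enumerate}
\end{fact}

\begin{proof}
(i) The finite sets $\acl(ga)$ and $\acl(a)$ have the same size. So $ga\in\acl(a)$ iff $g$ stabilises $\acl(a)$ as a set. Hence $R$ is a closed normal subgroup with finite orbits, and is compact. If $C$ is a compact normal subgroup, then $Ca$ is finite and $G_a$-invariant. Thus $Ca\sub\acl(a)$.

(ii) The $R$-orbits form a $G$-invariant partition into finite sets, and $Ra\sub\acl(a)$.

(iii) Suppose $g_n$ stabilises the $R$-orbit of each entry of $\bar c_n$. For each $a$, the values $g_na$ and $g_n^{-1}a$ eventually lie in the finite set $Ra$. So every subsequence of $(g_n)$ has a further subsequence converging to an element of $R$. Hence $G/R\to\Sym(M/R)$ is a topological embedding. Its range is Polish, and therefore closed.
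\end{proof}

\begin{proposition}\label{pr:criterion}
Let $\tau$ be a Polish group topology on $G$. Suppose that for each $a\in M$ there is a $\tau$-analytic, $\tau$-nonmeagre set $B\sub G$ such that $Ba$ is finite. Then the quotient map $(G,\tau)\to G/R$ is continuous, where $G/R$ has its usual topology.
\end{proposition}

\begin{proof}
We first pass from $B$ to a neighbourhood of the identity.

\smallskip
\noindent{\bf Claim.} \emph{For each $a\in M$ there is a $\tau$-neighbourhood $V_a$ of $1$ such that $V_a\,a$ is finite.}
\smallskip

\noindent Otherwise there are $u_n\to1$ in $\tau$ such that the points $u_na$ are distinct. The set $B$ for $a$ has the Baire property, so it is comeagre in a nonempty $\tau$-open set $O$. Choose $g\in O$ outside the meagre set $\bigcup_n(O\setminus B)u_n^{-1}$. For large $n$ we have $gu_n\in O$, and hence $gu_n\in B$. So $Ba$ contains infinitely many points $gu_na$. This contradiction proves the claim.

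Let $\Sigma$ be the set of $g\in G$ that are pointwise limits of sequences tending to $1$ in $\tau$. This set is closed under conjugation, and $\Sigma a\sub V_a\,a$. So $\Sigma a$ is finite and $G_a$-invariant for each $a$. It follows that $\Sigma\sub R$.

Now suppose $u_n\to1$ in $\tau$. By the claim, for each $k$ the pairs $(u_n\bar c_k,u_n^{-1}\bar c_k)$ take only finitely many values. The values taken infinitely often form an infinite, finitely branching tree. By K\"onig's Lemma there is a subsequence along which both $u_n$ and $u_n^{-1}$ converge pointwise. The limits are mutually inverse, so they lie in $G$, and hence in $\Sigma\sub R$. The same applies to every subsequence of $(u_n)$. Therefore $u_nR$ tends to the identity of $G/R$.
\end{proof}

\section{Automorphisms that fix a submodel}\label{s:models}

Throughout this section, $\bar a$ is a finite tuple and $H=G_{\bar a}$. The group $H$ is oligomorphic.

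\begin{definition}
$\Lambda_{\bar a}$ is the set of $l\in G$ that fix pointwise some submodel of $M$ containing $\bar a$.
\end{definition}

Note that $\Lambda_{\bar a}$ is a subset of $H$ that is closed under conjugation by $H$. We will show that its members satisfy a system of monoid equations with two fixed parameters.

\subsection{Limits and extensions}

We need two standard consequences of $\aleph_0$-categoricity.

\begin{fact}\label{fa:limit}
Let $K$ be an oligomorphic group on $M$, and let $g_{n,i}\in K$ for $n\in\omega$ and $i\leq r$. There are $n_0<n_1<\cdots$ and $w_k\in K$ such that for each $i\leq r$, the sequence $(w_kg_{n_k,i})_k$ converges pointwise to an element of $\ol K$.
\end{fact}

\begin{proof}
Let $t_{n,k}$ be the tuple $(g_{n,i}\bar c_k)_{i\leq r}$. The $K$-orbits that contain $t_{n,k}$ for infinitely many $n$ form the $k$-th level of a finitely branching tree. Take an infinite path, and choose increasing $n_k$ such that $t_{n_k,k}$ lies in its $k$-th orbit. Then choose the $w_k$ recursively so that $w_{k+1}t_{n_{k+1},k}=w_kt_{n_k,k}$.
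\end{proof}

Let $\bM$ be an $\aleph_1$-saturated, strongly $\aleph_1$-homogeneous elementary extension of $M$.

\begin{fact}\label{fa:extension}
Given countably many elements and countably many automorphisms of $\bM$, there is a countable model $M^+$ with $M\preceq M^+\preceq\bM$ that contains these elements and is mapped onto itself by these automorphisms. Every finite partial elementary map from $M^+$ to $M$ extends to an isomorphism $M^+\to M$.
\end{fact}

Following Lascar~\cite{L82}, we call $M$ \emph{$\mathfrak G$-finite} if for each finite tuple $\bar b$, the automorphisms of $\bM$ that fix pointwise a submodel containing $\bar b$ generate a subgroup of finite index in $\Aut(\bM/\bar b)$.

\begin{lemma}\label{le:lambda}
\begin{enumerate}[(i)]
\item Each $b\in M\setminus\acl(\bar a)$ is moved by some $l_b\in\Lambda_{\bar a}$.
\item Suppose $M$ is $\mathfrak G$-finite. Then $H$ has a subgroup of finite index each member of which lies, for some $k$, in the closure of the product set $\Lambda_{\bar a}^k$.
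\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $b'\in\bM\setminus M$ with the same type over $\bar a$ as $b$. Some automorphism $\gamma$ of $\bM$ fixes $M$ pointwise and moves $b'$. Apply Fact~\ref{fa:extension} to $b'$ and $\gamma$, and let $j\colon M^+\to M$ be an isomorphism that fixes $\bar a$ and sends $b'$ to $b$. Put $l_b=j\gamma j^{-1}$.

(ii) Let $\Gamma$ be the subgroup of $\Aut(\bM/\bar a)$ from the definition above. It is normal, and any two extensions of an element of $H$ to $\bM$ lie in the same coset of $\Gamma$. So the elements of $H$ that extend to members of $\Gamma$ form a subgroup of finite index. Let $g$ be the restriction of $\gamma_1\cdots\gamma_k$, where $\gamma_i$ fixes pointwise a countable model $N_i$ containing $\bar a$. Apply Fact~\ref{fa:extension} to the $N_i$ and the $\gamma_i$. Given $n$, let $j\colon M^+\to M$ be an isomorphism fixing $\bar a$, $\bar c_n$ and $g\bar c_n$. The maps $j\gamma_ij^{-1}$ lie in $\Lambda_{\bar a}$, and their product agrees with $g$ on $\bar c_n$.
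\end{proof}

\subsection{Double cosets and a pair of submodels}

The next fact is a known variant of B.~H.~Neumann's covering lemma~\cite{N}, with the same proof.

\begin{fact}\label{fa:cover}
Suppose a group $K$ is covered by finitely many left translates of subsets $D_1,\dots,D_r$. Then $K=FD_iD_i^{-1}$ for some $i$ and some finite set $F$.
\end{fact}

\begin{proof}
Take a minimal subfamily with the covering property, say $K=\bigcup_{i\leq s}F_iD_i$ with each $F_i$ finite. Assume $g\notin F_sD_sD_s^{-1}$. Then $gD_s$ is disjoint from $F_sD_s$, so $D_s\sub\bigcup_{i<s}g^{-1}F_iD_i$. This contradicts minimality.
\end{proof}

Call a pair $(\bar c,\bar d)$ of finite tuples \emph{good} if
\[\Lambda_{\bar a}\sub H_{\bar c}\,H_{\bar d}\,H_{\bar c}\,H_{\bar d}\,H_{\bar c}.\]
Being good depends only on the $H$-orbit of the pair. It is preserved when both tuples are shortened.

\begin{lemma}\label{le:pair}
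There are $e_0,e_1\in\ol H$ such that $(e_0\bar c_n,e_1\bar c_n)$ is good for every $n$.
\end{lemma}

\begin{proof}
We first treat a single level.

\smallskip
\noindent{\bf Claim.} \emph{For each finite tuple $\bar c$ there is $g\in H$ such that $(\bar c,g\bar c)$ is good.}
\smallskip

\noindent The subgroup $U=H_{\bar c}$ has only finitely many double cosets in $H$. By Fact~\ref{fa:cover}, there are a double coset $D=UgU$ and a finite set $F$ such that $H=FE$, where
\[E=DD^{-1}=U\,H_{g\bar c}\,U.\]
Let $l\in\Lambda_{\bar a}$ fix pointwise the submodel $N$, which contains $\bar a$. The type of $(f\bar c)_{f\in F}$ over $\bar a$ is isolated, so it is realised in $N$. Hence there is $w\in H$ such that $wf\bar c$ lies in $N$ for each $f\in F$. Since $1\in H=wFE$ and $E=E^{-1}$, there is $f\in F$ with $wf\in E$. As $l$ fixes $wf\bar c$, we obtain
\[l\in(wf)\,U\,(wf)^{-1}\sub EUE=U\,H_{g\bar c}\,U\,H_{g\bar c}\,U.\]
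This proves the claim.

Choose $g_n\in H$ such that $(\bar c_n,g_n\bar c_n)$ is good. Fact~\ref{fa:limit}, applied to $H$ and the pairs $(1,g_n)$, gives limits $e_0=\lim_kw_k$ and $e_1=\lim_kw_kg_{n_k}$. For fixed $n$ and large $k$ we have $(e_0\bar c_n,e_1\bar c_n)=w_k(\bar c_n,g_{n_k}\bar c_n)$, and this pair is good.
\end{proof}

Fix such $e_0,e_1$. Their ranges are the two submodels mentioned in the introduction. A \emph{chain} is a finite sequence $z_0,\dots,z_r$ of maps $M\to M$ such that for each $i<r$,
\[z_ie_0=z_{i+1}e_0\quad\text{or}\quad z_ie_1=z_{i+1}e_1.\]
All members of a chain agree on $\bar a$, because $e_0$ and $e_1$ fix $\bar a$.

\begin{lemma}\label{le:chain}
Let $g\in G$ lie in the closure of $\Lambda_{\bar a}^k$, where $k\geq1$. Then there are a chain $z_0,\dots,z_r$ in $\ol G$ and elements $h'_m\in G$ such that
\[z_r=z_0g\qquad\text{and}\qquad z_0h_m=h'_mz_0\ \text{ for all }m.\]
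\end{lemma}

\begin{proof}
Given $n$, let $U_t$ be the stabiliser of $e_t\bar c_n$ in $H$, for $t=0,1$. Then
\[g\in\Lambda_{\bar a}^kU_0\sub(U_0U_1U_0U_1U_0)^k.\]
So $g=v_1\cdots v_r$ with $v_i\in U_{t(i)}$, where $r=5k$ and the pattern $t(1),\dots,t(r)$ does not depend on $n$. Put $g_{n,i}=v_1\cdots v_i$. Then $g_{n,0}=1$ and $g_{n,r}=g$, and the maps $g_{n,i-1}e_{t(i)}$ and $g_{n,i}e_{t(i)}$ agree on $\bar c_n$. The limits $z_0,\dots,z_r$ provided by Fact~\ref{fa:limit} therefore form a chain with $z_r=z_0g$.

Each map $z_0h_mz_0^{-1}$ is elementary on $z_0(M)$, and so extends to an automorphism $\gamma_m$ of $\bM$. Apply Fact~\ref{fa:extension} to the $\gamma_m$, and let $j\colon M^+\to M$ be an isomorphism. The chain $jz_0,\dots,jz_r$ and the elements $h'_m=j\gamma_mj^{-1}$ are as required.
\end{proof}

\section{A general result on Polish monoids}\label{s:general}

Let $\cM$ be a Polish monoid with group of units $K$. The map $g\mapsto(g,g^{-1})$ identifies $K$ with a closed subset of $\cM^2$. This makes $K$ a Polish group, and the inclusion $K\to\cM$ is continuous. We call this the \emph{unit topology} of $K$. For a closed submonoid of $\omega^\omega$ it is the topology of pointwise convergence.

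\subsection{The unit topology}

\begin{theorem}\label{th:general}
Let $\cM$ be a submonoid of $M^M$ that contains $\ol G$ and has $G$ as its group of units. Let $\cM$ carry any topology that makes it a Polish monoid, and let $\tau$ be the corresponding unit topology on $G$.
\begin{enumerate}[(1)]
\item The quotient map $(G,\tau)\to G/R(G)$ is continuous.
\item If $R(G)$ is trivial or $M$ is $\mathfrak G$-finite, then $\tau$ is the usual topology of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix $a\in M$. We will find a set $B$ as in Proposition~\ref{pr:criterion}. Elements of $\cM$ need not be injective, so we first arrange to control their kernels.

Call a $G$-invariant equivalence relation $\theta$ on $M$ \emph{harmless} if there is a finite tuple $\bar b_\theta$ such that for all $g\in G$,
\[(gx\mathrel\theta x\text{ for each entry $x$ of }\bar b_\theta)\ \Longrightarrow\ ga=a.\]
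Suppose $\theta$ is not harmless. Choose $g_n\in G$ that moves $a$ and preserves the $\theta$-class of each entry of $\bar c_n$. Fact~\ref{fa:limit}, applied to the pairs $(1,g_n)$, gives $p_\theta,q_\theta\in\ol G$ such that
\[p_\theta(a)\neq q_\theta(a)\qquad\text{and}\qquad p_\theta(x)\mathrel\theta q_\theta(x)\ \text{ for all }x\in M.\]
There are only finitely many $G$-invariant equivalence relations. Let $\bar a$ be a finite tuple containing $\bar b_\theta$ for each harmless $\theta$. We use the notions of Section~\ref{s:models} for this tuple.

Call $z\in\cM$ \emph{admissible} if
\begin{enumerate}[(i)]
\item for each $m$ there is $h'\in\cM$ such that $zh_m=h'z$;
\item $zp_\theta\neq zq_\theta$ for each $G$-invariant equivalence relation $\theta$ that is not harmless.
\end{enumerate}
Let $L$ be the set of $g\in G$ for which there is a chain $z_0,\dots,z_r$ in $\cM$ such that $z_0$ is admissible and $z_r=z_0g$. This definition consists of countably many existential quantifiers over $\cM$, applied to a countable Boolean combination of equations. So $L$ is $\tau$-analytic.

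\smallskip
\noindent{\bf Claim.} \emph{$L\sub G_a$, and $L$ contains the closure of $\Lambda_{\bar a}^k$ in the usual topology of $G$, for each $k\geq1$.}
\smallskip

\noindent The second statement follows from Lemma~\ref{le:chain}, because injective maps satisfy (ii). For the first, let $z_0,\dots,z_r$ show that $g\in L$, and let $\theta$ be the kernel of $z_0$. By (i), $x\mathrel\theta y$ implies $h_mx\mathrel\theta h_my$. The $h_m$ are dense, so $\theta$ is $G$-invariant. If $\theta$ were not harmless we would have $z_0p_\theta=z_0q_\theta$, contrary to (ii). So $\theta$ is harmless. Now $z_0\bar a=z_r\bar a=z_0g\bar a$, which means that $gx\mathrel\theta x$ for each entry $x$ of $\bar a$. Hence $ga=a$, and the claim is proved.

With the elements $l_b$ from Lemma~\ref{le:lambda}(i), let
\[B=\{g\in G : g^{-1}l_b\,g\in L\text{ for all }b\in M\setminus\acl(\bar a)\}.\]
This is a countable intersection of $\tau$-analytic sets, so it is $\tau$-analytic. It contains $G_{\bar a}$, because $\Lambda_{\bar a}\sub L$ is closed under conjugation by $G_{\bar a}$. So countably many translates of $B$ cover $G$, and $B$ is $\tau$-nonmeagre. If $g\in B$, then every $l_b$ fixes $ga$ by the claim, so $ga\in\acl(\bar a)$. Thus $Ba$ is finite, and Proposition~\ref{pr:criterion} applies.

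\smallskip
(2) By the open mapping theorem for Polish groups, it suffices to show that the identity map $(G,\tau)\to G$ is continuous. If $R(G)$ is trivial, this is (1). If $M$ is $\mathfrak G$-finite, then $L$ contains a subgroup of countable index in $G$, by the claim and Lemma~\ref{le:lambda}(ii). So $L$ is $\tau$-nonmeagre. By Pettis' Theorem, $L^{-1}L\sub G_a$ is a $\tau$-neighbourhood of $1$.
\end{proof}

\subsection{Reconstruction}

To pass from $G$ to $\ol G$ we use a rigidity lemma. The reduction to such a lemma is from~\cite{BPP}, and versions of it are proved in~\cite{PP,MP}. We include a proof of the case we need.

\begin{lemma}\label{le:rigid}
Suppose $R(G)$ is trivial. Then every endomorphism $\xi$ of the abstract monoid $\ol G$ that fixes $G$ pointwise is the identity.
\end{lemma}

\begin{proof}
Call $z\in\ol G$ \emph{tight} if each point outside $z(M)$ is moved by some $g\in G$ with $gz=z$, and for each $m$ there is $h'_m\in G$ with $zh_m=h'_mz$.

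Let $z$ be tight. For $g\in G$, the equation $gz=z$ implies $g\xi(z)=\xi(z)$. So the range of $\xi(z)$ is contained in $z(M)$, and $\xi(z)=zc$ for some $c\in\ol G$. We have
\[zch_m=\xi(zh_m)=\xi(h'_mz)=h'_mzc=zh_mc.\]
Hence $c$ commutes with each $h_m$, and so with $G$. Thus $G_a$ fixes $ca$, so $ca\in\acl(a)$, for each $a$. The injective map $c$ then permutes each finite set $\acl(a)$. So $c\in R(G)$, that is, $\xi(z)=z$.

Now let $e\in\ol G$. Extend each $h_m$, and each map $eh_me^{-1}$ on $e(M)$, to an automorphism of $\bM$. For $N\in\{M,e(M)\}$, each point of $\bM\setminus N$ is moved by an automorphism of $\bM$ that fixes $N$ pointwise. Applying Fact~\ref{fa:extension} $\omega$ times, we obtain a countable model $M^+$ that is invariant under the extended maps, and under such an automorphism for each $N$ and each point of $M^+\setminus N$. Let $w$ be the restriction to $M$ of an isomorphism $M^+\to M$. Then $w$ and $we$ are tight. So $w\xi(e)=\xi(we)=we$, and hence $\xi(e)=e$.
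\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The group $G$ is closed in $\Sym(\omega)$, so it is the automorphism group of an $\aleph_0$-categorical structure. Since $\cM$ is closed, it contains $\ol G$.

(a) Pull the topology of $\cM'$ back to $\cM$. By Theorem~\ref{th:general}(1), $\varphi^{-1}$ induces a continuous epimorphism $G'\to G/R(G)$. The image of $R(G')$ is a compact normal subgroup. Its preimage in $G$ is also compact and normal, and so equals $R(G)$. Thus $\varphi^{-1}(R(G'))\sub R(G)$, and the induced map $G'/R(G')\to G/R(G)$ is continuous. Now exchange the roles of the two monoids.

(b) This is Theorem~\ref{th:general}(2) for the same topology.

(c) Let $\chi\colon\ol G\to\cN$ be an isomorphism onto a closed submonoid of $\omega^\omega$. Apply Theorem~\ref{th:general}(2) to the topology pulled back from $\cN$. It shows that $\chi$ restricts to a topological isomorphism $G\to\chi(G)$. The closure in $\omega^\omega$ of a permutation group is its completion in the left uniformity. So this restriction extends to a topological isomorphism $\psi$ from $\ol G$ onto $\ol{\chi(G)}\sub\cN$. Lemma~\ref{le:rigid}, applied to $\chi^{-1}\psi$, gives $\chi=\psi$.
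\end{proof}

\begin{corollary}\label{cor:reconstruct}
Let $M,M'$ be $\aleph_0$-categorical, with automorphism groups $G,G'$. Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $\ol G$ and $\ol{G'}$ are isomorphic as abstract monoids;
\item $\End(M)$ and $\End(M')$ are isomorphic as abstract monoids;
\item $\Pol(M)$ and $\Pol(M')$ are isomorphic as abstract clones;
\item the theories of $M$ and $M'$ have equivalent categories of models and elementary embeddings.
\end{enumerate}
Then $M/R(G)$ and $M'/R(G')$ are bi-interpretable. If $R(G)$ is trivial or $M$ is $\mathfrak G$-finite, then $M$ and $M'$ are bi-interpretable.
\end{corollary}

\begin{proof}
Restricting to unary operations, (iii) implies (ii). Also (iv) implies (i), because up to isomorphism the countable model is the only object with a morphism to every object. Now apply Theorem~\ref{th:main}, Fact~\ref{fa:radical}(iii) and~\cite{AZ}.
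\end{proof}

Recall that $M$ is a \emph{model-complete core} if $\End(M)=\ol G$. The way transitivity is used in the next proof is known from~\cite{BPP,BV}.

\begin{corollary}\label{cor:clones}
Let $M,M'$ be transitive $\aleph_0$-categorical structures. Suppose that $M$ is a model-complete core and $R(G)$ is trivial. Then every abstract isomorphism $\varphi\colon\Pol(M)\to\Pol(M')$ is a homeomorphism. So if there is one, then $M$ and $M'$ are pp-bi-interpretable.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}(c), $\varphi$ is a homeomorphism on the unary operations. Given $b_1,\dots,b_k\in M'$, choose $g_i\in G$ such that $\varphi(g_i)(b_1)=b_i$. For each $k$-ary $f\in\Pol(M)$,
\[\varphi(f)(b_1,\dots,b_k)=\varphi\big(f(g_1,\dots,g_k)\big)(b_1).\]
The right-hand side depends continuously on $f$. The same argument applies to $\varphi^{-1}$. The last statement follows from~\cite{BP}.
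\end{proof}

\section{A smooth class and a non-smooth class}\label{s:smooth}

We turn to Theorem~\ref{th:smooth}. Structures have domain $\omega$, and form a standard Borel space in the usual way.

\subsection{Finite signatures}

\begin{proof}[Proof of Theorem~\ref{th:smooth}(a)]
The theories of the structures in question form a standard Borel space $\mathcal T$. One can pass in a Borel way from a structure to its theory, and from a theory to a countable model and its automorphism group. Let $F$ be first-order bi-interpretability on $\mathcal T$, and let $E$ be ep- or pp-bi-interpretability.

Since the signatures are finite, a bi-interpretation is given by finitely many formulas. Whether given formulas form a bi-interpretation is a Borel condition on the two theories, and the formulas together with one theory determine the other. So $E\sub F$ are Borel equivalence relations with countable classes. By~\cite[Theorem~1.2]{NP}, topological isomorphism is smooth on the oligomorphic groups without algebraicity. Hence $F$ is smooth.

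Thus $F$ has a Borel selector. By the Lusin--Novikov Theorem there are $F$-invariant Borel maps $s_n\colon\mathcal T\to\mathcal T$ such that $(s_n(T))_{n\in\omega}$ enumerates the $F$-class of $T$. Sending $T$ to the first $s_n(T)$ that is $E$-equivalent to $T$ reduces $E$ to equality.
\end{proof}

\subsection{A family of monoids}

Let $S$ and $T$ be two copies of the Fra\"iss\'e limit of the finite sets that carry one $k$-uniform hypergraph for each $k\geq2$. This limit is transitive and $\aleph_0$-categorical, and has no algebraicity. Let $P,Q,Z$ be countably infinite sets, and let $X$ be the disjoint union of $S,T,P,Q,Z$. From now on,
\[G=\Aut(S)\times\Aut(T)\times\Sym(P)\times\Sym(Q)\times\Sym(Z).\]
This group is oligomorphic on $X$ and has no algebraicity.

For $n\geq2$, an injection $u\colon S\to T$ has \emph{type $n$} if it becomes an embedding once the $n$-uniform hypergraph of $S$ is replaced by its complement. It has \emph{type $\infty$} if it is an embedding. All types occur, since $T$ is universal.

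Let $u$ have one of these types, let $c\neq d$ be in $T$, let $\varepsilon\in\{0,1\}$, and let $j\colon Z\to Z$ be injective. We define three kinds of maps $X\to X$ by their restrictions, where an entry $c$ or $d$ denotes a constant map:
\[
\begin{array}{c|ccccc}
 & S & T & P & Q & Z\\ \hline
{[u,c,d,0,j]} & u & c & c & d & j\\
{[u,c,d,1,j]} & u & c & d & d & j\\
{[c,j]} & c & c & c & c & j
\end{array}
\]

\begin{definition}
Let $x=(x_n)_{n\geq2}$ be a binary sequence. Then $\cM_x$ consists of $\ol G$, all maps $[c,j]$, and all maps $[u,c,d,\varepsilon,j]$ such that either $u$ has type $\infty$, or $u$ has a finite type $n$ and $\varepsilon=x_n$.
\end{definition}

We write $x\mathrel{E_0}y$ if $x_n=y_n$ for almost all $n$.

\begin{lemma}\label{le:monoids}
\begin{enumerate}[(i)]
\item $\cM_x$ is a closed monoid with group of units $G$. It contains no constant map.
\item For all $x,y$ there is an abstract isomorphism $\varphi_{xy}\colon\cM_x\to\cM_y$ that fixes $\ol G$ pointwise. It is a homeomorphism if $x\mathrel{E_0}y$.
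\item If a permutation of $X$ preserves each $G$-orbit and conjugates $\cM_x$ onto $\cM_y$, then $x=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $g\in\ol G$ we have
\[g\circ[u,c,d,\varepsilon,j]=[gu,gc,gd,\varepsilon,gj],\qquad[u,c,d,\varepsilon,j]\circ g=[ug,c,d,\varepsilon,jg],\]
and $gu$ and $ug$ have the same type as $u$. Similarly $g\circ[c,j]=[gc,gj]$ and $[c,j]\circ g=[c,jg]$. A map outside $\ol G$ sends $X\setminus Z$ into $T$. So the product of two such maps is $[c,jj']$, where $c,j$ come from the left factor and $j'$ from the right one. Hence $\cM_x$ is a monoid. In a convergent sequence of injections that each have a type, either the type is eventually constant, or the limit has type $\infty$. So $\cM_x$ is closed. The maps outside $\ol G$ are not injective, and all the maps are injective on $Z$.

(ii) Let $\varphi_{xy}$ send $[u,c,d,x_n,j]$ to $[u,c,d,y_n,j]$ when $u$ has finite type $n$, and fix all other maps. It is an isomorphism by the formulas in (i). For each finite $n$, the maps of type $n$ form a clopen subset of $\cM_x$: one recognises them from their values on one point of $P$ and one $n$-element subset of $S$. So $\varphi_{xy}$ and its inverse are continuous if $x\mathrel{E_0}y$.

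(iii) The maps $[u,c,d,\varepsilon,j]$ are the members of the monoid that send $S$ injectively into $T$. For two such maps $f,f'$, let $\delta(f,f')$ be the least length of a tuple $\bar s$ in $S$ such that $f\bar s$ and $f'\bar s$ lie in different $G$-orbits. This is undefined if the types agree, and is the smaller type otherwise. So the type of $f$ is the supremum of the defined values $\delta(f,f')$. The permutation normalises $G$, so conjugation by it preserves $\delta$, and hence types. It also preserves $\varepsilon$, since $\varepsilon=0$ iff $f(P)=f(T)$. Thus $x_n=y_n$ for all $n$.
\end{proof}

\subsection{From monoids to model-complete cores}

We now make the maps in $\cM_x\setminus\ol G$ invisible to the unary part of a clone. Add a countably infinite set $W$ to the domain. For $J\sub\{1,\dots,k\}$, the \emph{block} of $J$ is the set of $k$-tuples $\bar b$ over $X\cup W$ such that $b_i\in X$ iff $i\in J$.

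\begin{definition}
A $k$-ary operation on $X\cup W$ belongs to $\cC_x$ if on the block of each $J$ it has one of the following forms:
\begin{enumerate}[(a)]
\item $\bar b\mapsto f(b_i)$, where $i\in J$ and $f\in\cM_x$, with $f\in\ol G$ in case $J=\{1,\dots,k\}$;
\item $\bar b\mapsto e(b_i)$, where $i\notin J$ and $e\colon W\to W$ is injective.
\end{enumerate}
\end{definition}

\begin{lemma}\label{le:clones}
\begin{enumerate}[(i)]
\item $\cC_x$ is a closed clone whose unary part is the closure of $G\times\Sym(W)$.
\item If $x\mathrel{E_0}y$, then $\cC_x$ and $\cC_y$ are topologically isomorphic.
\item If a permutation of $X\cup W$ preserves each of $S,T,P,Q,Z,W$ and conjugates $\cC_x$ onto $\cC_y$, then $x=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\cC_x$ is closed and contains the projections. Each of its members sends a block entirely into $X$ or entirely into $W$. So in a composition, the inner operations send each block into a single block of the outer operation. On that block, the composition is a product of two maps from $\cM_x$, or of two injections of $W$, applied to one coordinate. If all arguments lie in $X$, then both factors lie in $\ol G$. The statement on the unary part is the case $k=1$ of the definition.

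(ii) Since $\cM_x$ has no constant maps, $i$ and $f$ in (a) are determined by the operation and the block, and depend continuously on the operation. Replace $f$ by $\varphi_{xy}(f)$ on every block. By Lemma~\ref{le:monoids}(ii) and the description of composition just given, this is a topological isomorphism.

(iii) $\cM_x$ is the set of maps $X\to X$ of the form $b\mapsto t(b,w)$, where $t\in\cC_x$ is binary and $w\in W$. Now apply Lemma~\ref{le:monoids}(iii).
\end{proof}

\begin{fact}[Topological Birkhoff, \cite{BP}]\label{fa:birkhoff}
Let $\cC,\cC'$ be closed clones on countable sets, each containing an oligomorphic group. If they are topologically isomorphic, then $\cC'$ is conjugate to the clone that $\cC$ induces on $Y/{\sim}$. Here $Y$ is a $\cC$-invariant subset of a finite power of the domain of $\cC$, and $\sim$ is a $\cC$-invariant equivalence relation on $Y$.
\end{fact}

There are only countably many such pairs $(Y,\sim)$. The fact also applies to oligomorphic monoids, via the clones they generate.

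\begin{proof}[Proof of Theorem~\ref{th:smooth}(b)]
Let $A_x$ be the structure on $X$ that has, for each finite tuple $\bar b$, the relation $\{f\bar b: f\in\cM_x\}$. Let $B_x$ be the structure on $X\cup W$ that has, for all tuples $\bar b_1,\dots,\bar b_k$ of equal length, the relation
\[\{t(\bar b_1,\dots,\bar b_k): t\in\cC_x\text{ is $k$-ary}\}.\]
Since $\cM_x$ and $\cC_x$ are closed, $\End(A_x)=\cM_x$ and $\Pol(B_x)=\cC_x$. So both structures are $\aleph_0$-categorical without algebraicity, and $B_x$ is a model-complete core. On fewer than $n$ points, a map of type $n$ agrees with one of type $\infty$. Hence each relation depends on only finitely many $x_n$, and the maps $x\mapsto A_x$ and $x\mapsto B_x$ are Borel.

By~\cite{BJ}, $A_x$ and $A_y$ are ep-bi-interpretable iff $\cM_x$ and $\cM_y$ are topologically isomorphic. By~\cite{BP}, $B_x$ and $B_y$ are pp-bi-interpretable iff $\cC_x$ and $\cC_y$ are topologically isomorphic. Let $\approx$ be either of these two equivalence relations on binary sequences. It contains $E_0$, by part (ii) of Lemmas~\ref{le:monoids} and~\ref{le:clones}.

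Each $\approx$-class is countable. Otherwise Fact~\ref{fa:birkhoff} gives infinitely many sequences whose monoids, or clones, are all conjugate to one of them. Each conjugating map permutes the finitely many orbits of the group of units, and two of the maps do so in the same way. This contradicts part (iii) of the lemmas.

A Borel reduction of $\approx$ to equality of reals would be $E_0$-invariant, and hence constant on a comeagre set. This is impossible, because the $\approx$-classes are countable.
\end{proof}

\begin{remark}
The monoids $\End(A_x)$ are all abstractly isomorphic, yet they fall into continuum many topological isomorphism types. Here $R(G)$ is trivial. So Theorem~\ref{th:main}(b) cannot be extended from the units to the whole monoid.
\end{remark}

\end{document}
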